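\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bd}{{\mathbf d}}

\title[Normal Networks from Shortest and Longest Distances]{Recovering Normal Networks from Shortest and Longest Inter-taxa Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Normal networks are rooted acyclic directed graphs that model evolutionary histories involving reticulation. An edge-weighted normal network is known to be recoverable, in cubic time, from a quadratic number of inter-taxa distances, provided either that all leaves are equally far from the root, or that there is an outgroup and the two edges into each reticulation have equal weight. In this paper, we replace these equations on the weights by one inequality per edge. We show that a normal network with an outgroup is determined, up to a certain equivalence, by the shortest and longest distances between its taxa whenever each edge is the unique shortest up-down path between its ends. This fails if ``unique'' is dropped. The proof rests on the fact that the longest distances in any rooted network form a tree metric. It gives a quadratic-time algorithm, and we also reduce the running time in the two known cases from cubic to quadratic, with no extra input. All three running times are optimal.
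\end{abstract}

\maketitle

\section{Introduction}

Distance-based methods for building evolutionary trees rely on a classical fact. An unrooted phylogenetic tree with positive edge weights is determined by the distances between its leaves, and the metrics that arise from trees are characterised by the four-point condition (see~\cite{bun74} and~\cite[Chapter~7]{sem03}). No relation among the edge weights is needed, so different lineages may evolve at different rates.

For rooted phylogenetic networks, which also allow for events such as hybridisation, the corresponding results on path lengths do constrain the weights. Bordewich and Semple~\cite{bor16a} treated unweighted tree-child networks. Bordewich and Tokac~\cite{bor16b} treated equidistant weightings, which correspond to a molecular clock. Bordewich, Semple, and Tokac~\cite{bor18a} treated reticulation-pair weightings, in which the two edges into each reticulation have equal weight. These papers use the lengths of all up-down paths between taxa. Bordewich, Huber, Moulton, and Semple~\cite{bor18b} then showed that, for normal networks with either type of weighting, a quadratic number of distances and cubic time suffice. In this paper, we show that a quadratic number of distances suffices for an open set of weightings containing both types, and we reduce the time to quadratic. We also show that our hypotheses cannot be dropped and that the running time cannot be improved.

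In related work, van Iersel \textit{et al.}~\cite{ier20} showed that unrooted, unweighted level-$2$ networks are not always determined by their shortest distances, and Huber \textit{et al.}~\cite{hub22} showed that they are determined by their shortest and longest distances together. Our input is the rooted counterpart of that in~\cite{hub22}, but our networks have unknown weights and unbounded level. Willson~\cite{wil12} and Xu and An\'e~\cite{xu23} studied what can be identified from average distances. The work closest to ours is~\cite{bor18b}, whose results we state precisely in the next section, followed by our own.

\section{Main Results}

We follow the terminology of~\cite{bor18b}. Let $X$ be a non-empty finite set. A {\em phylogenetic network $\cN$ on $X$} is an acyclic directed graph without parallel edges that has one root, of out-degree two, and whose other vertices are {\em leaves} (in-degree one, out-degree zero), {\em tree vertices} (in-degree one, out-degree two), or {\em reticulations} (in-degree two, out-degree one). Its leaf set is $X$. When $|X|=1$, a single vertex is also allowed. Edges into reticulations are {\em reticulation edges}, and the rest are {\em tree edges}. A leaf that is a child of the root is an {\em outgroup}. Every vertex counts as an ancestor and a descendant of itself, and isomorphisms fix the leaves.

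The network $\cN$ is {\em tree-child}~\cite{car09} if every non-leaf vertex has a child that is not a reticulation. It is {\em normal}~\cite{wil10} if, in addition, it has no shortcuts, that is, neither parent of a reticulation is an ancestor of the other. In a normal network, both parents of a reticulation are tree vertices.

A {\em weighting} $w$ gives each tree edge a positive weight and each reticulation edge a non-negative weight. An {\em up-down path} joining vertices $u$ and $v$ consists of two directed paths, possibly trivial, that end at $u$ and $v$ and share only their common first vertex, called the {\em peak}. Its {\em length} is its total weight. The least and greatest lengths of such a path are denoted $d_{\min}(u,v)$ and $d_{\max}(u,v)$. We write $\cD_{\min}$ for the matrix of values $d_{\min}(x,y)$ with $x,y\in X$. For a network on $X\cup\{r\}$ with outgroup $r$, we also write $\bd_{\max}$ for the vector of values $d_{\max}(r,x)$ with $x\in X$, and $\cD^r_{\min}$ and $\cD^r_{\max}$ for the matrices of $d_{\min}$ and $d_{\max}$ on the whole of $X\cup\{r\}$.

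Two changes to a weighting leave the length of every up-down path between leaves unaltered. We may add a real number to the weights of both edges into a reticulation and subtract it from the weight of the edge leaving it. If there is an outgroup, we may also change the weights of the two edges at the root while keeping their sum. Two weighted networks are {\em equivalent} if they differ by such changes and an isomorphism.

A weighting is {\em equidistant} if all directed paths from the root to a leaf have equal length. It is a {\em reticulation-pair weighting} if the two edges into each reticulation have equal weight. The following combines the two main results of~\cite{bor18b}. In all running times, arithmetic operations and comparisons have unit cost.

\begin{theorem}
Let $(\cN,w)$ be a weighted normal network.
\begin{enumerate}[{\rm (i)}]
\item If $\cN$ is on $X$ and $w$ is equidistant, then $\cD_{\min}$ determines $(\cN,w)$, up to equivalence, among all such networks.
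\item If $\cN$ is on $X\cup\{r\}$ with outgroup $r$ and $w$ is a reticulation-pair weighting, then $\cD_{\min}$ and $\bd_{\max}$ determine $(\cN,w)$, up to equivalence, among all such networks.
\end{enumerate}
In each case, an equivalent network can be found in $O(|X|^3)$ time.
\label{known}
\end{theorem}

Call a weighting {\em geodesic} if every edge is the unique shortest up-down path joining its ends. A tree edge is the only up-down path joining its ends. An up-down path joining the ends of a reticulation edge, other than the edge itself, uses the other edge into the reticulation. Hence $w$ is geodesic precisely if
\begin{equation}
|w(p,h)-w(q,h)|<d_{\min}(p,q)
\label{geo}
\end{equation}
for every reticulation $h$ with parents $p$ and $q$.

Both types of weighting in Theorem~\ref{known} are geodesic. Indeed, in a normal network, the two directed parts of a shortest up-down path joining $p$ and $q$ have positive lengths, say $\ell_p$ and $\ell_q$. The right side of (\ref{geo}) is $\ell_p+\ell_q$. The left side is $|\ell_p-\ell_q|$ for an equidistant weighting, and $0$ for a reticulation-pair weighting. However, each of these types imposes an equation at every reticulation, whereas (\ref{geo}) survives all small perturbations of the weights. Our main result is the following.

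\begin{theorem}
Let $(\cN,w)$ be a normal network on $X\cup\{r\}$ with outgroup $r$ and a geodesic weighting. Then $\cD^r_{\min}$ and $\cD^r_{\max}$ determine $(\cN,w)$, up to equivalence, among all such networks, and an equivalent network can be found from them in $O(|X|^2)$ time.
\label{main}
\end{theorem}

Theorem~\ref{main} takes more input than Theorem~\ref{known}(ii), but the extra input has a description of linear size. We show in Lemma~\ref{fourpoint} that $\cD^r_{\max}$ is always a tree metric, so it is specified by an edge-weighted tree with at most $2|X|-1$ edges. For the two earlier types of weighting, quadratic time needs no extra input at all.

\begin{theorem}
In both parts of Theorem~\ref{known}, an equivalent network can be found from the stated input in $O(|X|^2)$ time.
\label{fast}
\end{theorem}

One would like Theorem~\ref{main} to hold for every weighting. The first part of our last theorem shows that it does not, and that it already fails when equality is allowed in (\ref{geo}). The other parts rule out further natural strengthenings.

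\begin{theorem}
For each of {\rm (i)--(iv)}, there are two non-isomorphic weighted networks as described.
\begin{enumerate}[{\rm (i)}]
\item Both are normal with outgroup $r$ and satisfy {\rm (\ref{geo})} with $\le$ in place of $<$, and they give each pair of leaves the same set of up-down path lengths.
\item Both are normal with outgroup $r$ and have geodesic weightings, and they have the same $\cD^r_{\min}$ and $\bd_{\max}$.
\item Both are tree-child with outgroup $r$ and have geodesic reticulation-pair weightings, and they have the same $\cD^r_{\min}$ and $\cD^r_{\max}$.
\item Both are normal with no outgroup and have reticulation-pair weightings, and they give each pair of leaves the same set of up-down path lengths.
\end{enumerate}
Furthermore, every deterministic algorithm for any of the three reconstruction problems in Theorems~\ref{main} and~\ref{fast} reads $\Omega(|X|^2)$ input entries in the worst case.
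\label{sharp}
\end{theorem}

\noindent The difficulty with shortcuts was already noted in~\cite{bor18b}, and an outgroup is also assumed in~\cite{bor18a,bor18b}. Parts (iii) and (iv) say that longest distances remove neither restriction.

Section~\ref{prelim} introduces a standard form for weighted networks and establishes the four-point condition. We prove Theorem~\ref{fast} in Section~\ref{prooffast}, and use its algorithm as a subroutine when proving Theorem~\ref{main} in Section~\ref{proofmain}. Theorem~\ref{sharp} is proved in Section~\ref{proofsharp}. None of the proofs assumes Theorem~\ref{known}.

\section{Preliminaries}
\label{prelim}

From now on, we write $d$ for $d_{\min}$ and $D$ for $d_{\max}$. In any weighted network, if $y$ is not a descendant of $v$, then
\begin{equation}
\begin{split}
d(v,y)&=\min_u\{w(u,v)+d(u,y)\},\\
D(v,y)&=\max_u\{w(u,v)+D(u,y)\},
\end{split}
\label{rec}
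\end{equation}
where $u$ ranges over the parents of $v$. This is because an up-down path joining $y$ and $v$ ends with an edge $(u,v)$, while an up-down path joining $y$ and $u$ consists of ancestors of $y$ or $u$, and so avoids $v$.

A {\em planted network} is defined in the same way as a weighted normal network, except that its root has out-degree one. It is {\em standard} if every reticulation has an incoming edge of weight zero. Given a weighted normal network on $X\cup\{r\}$ with outgroup $r$ and root $\rho$, replace $\rho$ and its edges $(\rho,r)$ and $(\rho,u)$ by one edge $(r,u)$ of the same total weight. Then, at each reticulation, subtract the smaller incoming weight from both incoming edges and add it to the outgoing edge. The result is a standard network on $X$ with root $r$, which we call the {\em standard form}. The lengths of up-down paths between its non-reticulation vertices are unchanged, so geodesic and reticulation-pair weightings remain so. Two networks are equivalent precisely if they have the same standard form.

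Let $\cN$ be a planted network on $X$ with root $r$. The {\em depth} of a vertex $v$ is $H(v)=D(r,v)$. We say $\cN$ is {\em graded} if $H(v)=H(u)+w(u,v)$ for every edge $(u,v)$. The argument given for equidistant weightings shows that graded networks are geodesic.

The {\em stem} of a leaf $x$ is the maximal directed path of tree edges ending at $x$. Its first vertex, the {\em top}, is $r$ or a reticulation, and its length is denoted $L(x)$. If $v$ is on the stem of $x$, then $x$ is a {\em tree leaf} of $v$. As $\cN$ is tree-child, every vertex has a tree leaf. Distinct reticulations have distinct tree leaves, so $\cN$ has fewer than $|X|$ reticulations, and hence $O(|X|)$ vertices.

\begin{lemma}
Let $x$ be a leaf of a planted network.
\begin{enumerate}[{\rm (i)}]
\item If $x$ is a tree leaf of $v$, then $d(v,x)=D(v,x)=H(x)-H(v)$, which is the length of the stem between $v$ and $x$. If, in addition, $y$ is not a proper descendant of $v$, then
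$$d(x,y)=d(v,x)+d(v,y)\quad\text{and}\quad D(x,y)=d(v,x)+D(v,y).$$
\item If $d(u,x)<L(x)$, then the peak of a shortest up-down path joining $u$ and $x$ is on the stem of $x$.
\item Suppose that the weighting is geodesic, $h$ is a reticulation with parents $p$ and $q$, and $x$ is a tree leaf of $p$. Then
\begin{align*}
d(h,x)&=w(p,h)+d(p,x)<w(q,h)+d(q,x),\\
D(h,x)&=w(q,h)+D(p,q)+d(p,x)>d(h,x).
\end{align*}
\end{enumerate}
\label{stems}
\end{lemma}

\begin{proof}
For (i), apply (\ref{rec}) to each vertex of the stem below $v$; the first sentence is the case $y\in\{v,r\}$. Part (ii) holds because a directed path ending at $x$ either contains the stem or is contained in it. For (iii), every ancestor of $x$ is an ancestor of $p$ or lies below $p$ on the stem, so $x$ is not a descendant of $h$. By normality, $q$ is not a descendant of $p$, so (i) gives $d(q,x)=d(p,q)+d(p,x)$ and $D(q,x)=D(p,q)+d(p,x)$. Now apply (\ref{rec}) at $h$ and use (\ref{geo}).
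\end{proof}

The next lemma needs no assumption on the network or its weighting.

\begin{lemma}
In any weighted phylogenetic network or planted network, all vertices $v,x,y,z$, not necessarily distinct, satisfy
$$D(v,x)+D(y,z)\le\max\{D(v,y)+D(x,z),\ D(v,z)+D(x,y)\}.$$
In particular, taking $x=v$ shows that $D$ satisfies the triangle inequality.
\label{fourpoint}
\end{lemma}

\begin{proof}
Order the vertices so that parents precede children, and use induction on the last of the four vertices. By the symmetry of the inequality, we may assume that this is $v$. If $y=v$ or $z=v$, then the left side equals one of the terms on the right; this includes the base case. Otherwise, $y$ and $z$ precede $v$, and (\ref{rec}) gives
$$D(v,y)\ge w(u,v)+D(u,y)\quad\text{and}\quad D(v,z)\ge w(u,v)+D(u,z)$$
for each parent $u$ of $v$. If $x\ne v$, choose $u$ with $D(v,x)=w(u,v)+D(u,x)$, and add $w(u,v)$ to both sides of the inequality for $u,x,y,z$. If $x=v$, then the inequality for $u,u,y,z$ gives
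$$D(y,z)\le D(u,y)+D(u,z)\le D(v,y)+D(v,z),$$
as required.
\end{proof}

A finite metric satisfying this four-point condition is realised by an edge-weighted tree in which every vertex of degree at most two is labelled~\cite[Theorem~7.2.6]{sem03}. This justifies the remark following Theorem~\ref{main}. Our proofs use only the inequality itself.

Lastly, a non-empty set $U$ of vertices of a standard network $\cN$ is {\em closed} if it contains all parents, and all non-reticulation children, of its members. Let $\cN|U$ be obtained from the subgraph induced by $U$ by suppressing the vertices of in-degree one and out-degree one, adding the weights of merged edges. A suppressed vertex is a tree vertex with a reticulation child outside $U$, so only tree edges are merged. Thus $\cN|U$ is a standard network on $X\cap U$, in which $d$, $D$, $H$, and $L$ take the same values as in $\cN$. Each suppressed vertex has a {\em position} in the interior of a tree edge of $\cN|U$, specified by a tree leaf and the distance from that leaf along its stem. Since tree edges have positive weight, distinct vertices have distinct positions.

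\section{Proof of Theorem~\ref{fast}}
\label{prooffast}

Throughout this section, $\cN$ is a standard network on $X$ that is graded or has a reticulation-pair weighting, and we are told which. The input consists of $d(x,y)$ and $H(x)$ for all $x,y\in X$. As in~\cite{bor18a,bor18b}, for distinct $x,y\in X$ let
$$\cQ(x,y)=\tfrac12\bigl(H(x)+H(y)-d(x,y)\bigr).$$
Those papers look for a pair that maximises $\cQ$ and, at a reticulation, delete an edge and update the distances. We show that a local maximum suffices, and we always delete a leaf, so that no distance ever changes.

Call $y$ a {\em partner} of $x$ if $y$ maximises $\cQ(x,y)$ over $X-\{x\}$. Let $p_x$ denote the parent of the leaf $x$.

\begin{lemma}
Let $s$ and $t$ be partners of each other. Then $H(p_s)=H(p_t)=\cQ(s,t)$ and, after interchanging $s$ and $t$ if necessary, one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $p_s=p_t$, and $\cQ(t,x)=\cQ(s,x)$ for all $x\in X-\{s,t\}$.
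\item $(p_s,p_t)$ is a reticulation edge of weight zero, and $\cQ(t,x)\ge\cQ(s,x)$ for all $x\in X-\{s,t\}$, with strict inequality for some $x$.
\end{enumerate}
\label{partners}
\end{lemma}

\begin{proof}
Under either type of weighting, each reticulation has a parent of the same depth. So, for any leaf $x$, there is a tree vertex $v$ with $H(v)=H(p_x)$, where $v=p_x$ if $p_x$ is a tree vertex, and $v$ is a parent of $p_x$ otherwise. Let $z$ be a tree leaf of the child of $v$ that is neither $x$ nor $p_x$. Then $z\ne x$ and, as $v$ is a common ancestor of $x$ and $z$,
$$d(x,z)\le \bigl(H(x)-H(v)\bigr)+\bigl(H(z)-H(v)\bigr).$$
Thus $\cQ(x,z)\ge H(p_x)$. Applying this to $s$ and $t$ gives
$$\max\{H(p_s),H(p_t)\}\le\cQ(s,t)=\tfrac12\bigl(H(p_s)+H(p_t)-d(p_s,p_t)\bigr).$$
Hence $H(p_s)=H(p_t)=\cQ(s,t)$ and $d(p_s,p_t)=0$.

In a tree-child network, two reticulation edges can meet only at a common head, so an up-down path of length zero has at most one edge. If $p_s=p_t$, then (i) is immediate. Otherwise, we may assume that $(p_s,p_t)$ is a reticulation edge of weight zero. Let $q$ be the other parent of $p_t$. By (\ref{rec}), for all $x\in X-\{s,t\}$,
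\begin{equation}
2\cQ(t,x)-2\cQ(s,x)=\max\{0,\ d(p_s,x)-w(q,p_t)-d(q,x)\}.
\label{diff}
\end{equation}
A tree leaf of $q$ is neither $s$ nor $t$, and it makes (\ref{diff}) positive by Lemma~\ref{stems}(iii). So (ii) holds.
\end{proof}

With $s$ and $t$ as in Lemma~\ref{partners}, let $\cN'$ be obtained from $\cN$ by deleting $t$, also deleting $p_t$ in case (ii), and suppressing the resulting vertices of in-degree one and out-degree one. Then $\cN'$ is a standard network on $X-\{t\}$ with the same type of weighting, and $d$, $H$, and $L$ are unchanged on $X-\{t\}$. The next proof adapts the candidate-leaf argument of~\cite{bor18b}.

\begin{lemma}
Given $\cN'$, $s$, $t$, and the input, $\cN$ can be found in $O(|X|)$ time.
\label{reinsert}
\end{lemma}

\begin{proof}
The vertex $p_s$ lies on the edge of $\cN'$ into $s$, at distance $H(s)-\cQ(s,t)$ from $s$, and $w(p_t,t)=H(t)-\cQ(s,t)$. Let
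$$Z=\{x\in X-\{s,t\}:\cQ(t,x)>\cQ(s,x)\}.$$
If $Z$ is empty, then $p_s=p_t$ and we are done. Otherwise, it remains to find $w(q,p_t)$ and the position of $q$, where $q$ is the parent of $p_t$ other than $p_s$. By (\ref{diff}), for $x\in Z$ a shortest up-down path joining $t$ and $x$ uses $(q,p_t)$. Moreover, $Z$ contains a tree leaf $b$ of $q$.

For a reticulation-pair weighting, $w(q,p_t)=0$. If $\cN$ is graded, then $\cQ(t,x)$ is the depth of the peak of a shortest up-down path joining $t$ and $x$. So $\cQ(t,x)\le H(q)$ for $x\in Z$, with equality for $x=b$, and therefore
$$w(q,p_t)=\cQ(s,t)-\max\{\cQ(t,x):x\in Z\}.$$
In both cases, we now know $d(q,x)=d(t,x)-w(p_t,t)-w(q,p_t)$ for all $x\in Z$.

Consider the leaves $x\in Z$ with $d(q,x)<L(x)$, one of which is $b$. For each of them, a shortest up-down path joining $q$ and $x$ has its peak $v$ on the stem of $x$, by Lemma~\ref{stems}(ii). If the part from $v$ to $q$ has length $\lambda$, then
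$$H(x)-d(q,x)=H(v)-\lambda\le H(q)-2\lambda.$$
The left side equals $H(q)$ when $x=b$. So any $x$ maximising it has $\lambda=0$, and then $v=q$ because the edge into $q$ has positive weight. Thus $q$ lies on the stem of this leaf $x$, at distance $d(q,x)$ from $x$. All of these steps take $O(|X|)$ time.
\end{proof}

\subsection{The Algorithm}

To find partners quickly, we use the nearest-neighbour chain technique from hierarchical clustering (see~\cite{mur83}). The algorithm {\sc Leaf Deletion} keeps a stack of leaves, initially empty, and computes partners among the leaves not yet deleted.
\begin{enumerate}[1.]
\item While at least two leaves remain, do the following. If the stack is empty, push any remaining leaf. Let the stack be $x_1,\ldots,x_k$.
\begin{enumerate}[(a)]
\item If $k\ge2$ and $x_{k-1}$ is a partner of $x_k$, pop both. Name them $s$ and $t$ so that $\cQ(t,x)\ge\cQ(s,x)$ for all other remaining $x$. Record $(s,t)$ and delete $t$.
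\item Otherwise, push a partner of $x_k$.
\end{enumerate}
\item Form the network consisting of one edge, of weight $H(x)$, from the root to the remaining leaf $x$.
\item Reinsert the deleted leaves in reverse order using Lemma~\ref{reinsert}.
\end{enumerate}

At all times, $x_{i+1}$ is a partner of $x_i$, and the values $\cQ(x_i,x_{i+1})$ increase strictly along the stack. Deleting a popped leaf preserves this, since $\cQ$ does not change. No leaf occurs twice on the stack. Indeed, if Step~1(b) pushed $x_i$ with $i\le k-2$, then $\cQ(x_k,x_i)>\cQ(x_{k-1},x_k)>\cQ(x_i,x_{i+1})$, although $x_{i+1}$ is a partner of $x_i$. So each recorded pair consists of partners of each other, and Lemmas~\ref{partners} and~\ref{reinsert} show that the algorithm returns $\cN$.

There are $2(|X|-1)$ pops, and hence $O(|X|)$ pushes. Each pass through Step~1 and each reinsertion takes $O(|X|)$ time, so {\sc Leaf Deletion} runs in $O(|X|^2)$ time.

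For the networks in Theorem~\ref{known}(ii), the algorithm returns the standard form. For those in Theorem~\ref{known}(i), we may assume $|X|\ge2$. Add a new root $r$ and an edge of weight $1$ from $r$ to the old root $\rho$, and re-weight at the reticulations to obtain a graded standard network. By normality, neither child of $\rho$ is a reticulation, so tree leaves of these two children are joined only by an up-down path with peak $\rho$. Hence every leaf has depth $1+\frac12\max\{d(x,y):x,y\in X\}$, which is known from $\cD_{\min}$. Running {\sc Leaf Deletion} and then deleting $r$ gives a network equivalent to the original. This proves Theorem~\ref{fast}.

\section{Proof of Theorem~\ref{main}}
\label{proofmain}

Throughout this section, $\cN$ is a standard network on $X$ with root $r$ and a geodesic weighting. We build $\cN$ from the root downwards, adding one graded piece at a time. Let $U$ be a closed set that does not contain every vertex, and let $Y=X\cap U$ and $Y^r=Y\cup\{r\}$. An {\em entry} is a vertex outside $U$ whose parents all lie in $U$. It is necessarily a reticulation. The first two lemmas locate the parents of an entry, and the third identifies the piece to be added.

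Let $h$ be an entry with parents $p$ and $q$, and suppose that we know its distances to $Y^r$ up to an unknown additive constant $\tau$. That is, we are given
$$f(y)=d(h,y)+\tau\quad\text{and}\quad F(y)=D(h,y)+\tau$$
for all $y\in Y^r$. For $u\in\{p,q\}$, let $\alpha_u=w(u,h)+\tau$. No vertex of $U$ is a descendant of $h$, so (\ref{rec}) gives
$$f(y)=\min_{u\in\{p,q\}}\{\alpha_u+d(u,y)\}\quad\text{and}\quad F(y)=\max_{u\in\{p,q\}}\{\alpha_u+D(u,y)\}.$$
Call $y\in Y^r$ a {\em witness} for $u\in\{p,q\}$ if $F(y)=\alpha_u+D(u,y)$ and $y$ is not a descendant of $u$. Among the leaves $y\in Y$ that maximise $H(y)-F(y)$, let $y^*$ be one that minimises $H(y)-L(y)$, the depth of the top of its stem.

\begin{lemma}
Each of $p$ and $q$ has a witness in $\{r,y^*\}$.
\label{witness}
\end{lemma}

\begin{proof}
We may assume that $F(r)=\alpha_p+H(p)$, so that $r$ is a witness for $p$. Suppose that $r$ is not a witness for $q$, that is, $\alpha_q+H(q)<\alpha_p+H(p)$. Let $a$ be a tree leaf of $p$. Then $a\in Y$ and, by Lemma~\ref{stems},
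$$H(y^*)-F(y^*)\ge H(a)-F(a)=H(p)-\alpha_q-D(p,q).$$
Rearranging, and applying Lemma~\ref{fourpoint} to $p,q,r,y^*$, we get
\begin{align*}
F(y^*)+H(p)&\le\alpha_q+D(p,q)+D(r,y^*)\\
&\le\max\{\alpha_q+H(p)+D(q,y^*),\ \alpha_q+H(q)+D(p,y^*)\}.
\end{align*}
The second term in the maximum is less than $\alpha_p+H(p)+D(p,y^*)$, which is at most $F(y^*)+H(p)$. So the first term is at least $F(y^*)+H(p)$, and hence $F(y^*)=\alpha_q+D(q,y^*)$.

It remains to show that $y^*$ is not a descendant of $q$. Suppose that it is. By Lemma~\ref{stems}(iii), a tree leaf $b$ of $q$ has $F(b)>\alpha_q+D(q,b)$, so $q$ is not on the stem of $y^*$. Therefore the top $k$ of this stem is a reticulation and a proper descendant of $q$. By acyclicity and normality, $k$ is an ancestor of neither $q$ nor $p$. As $k\in U$, it follows that $h$ is not a descendant of $k$.

Let $k'$ be a parent of $k$ with $H(k)=H(k')+w(k',k)$, and let $y'\in Y$ be a tree leaf of $k'$. By Lemma~\ref{stems}(i) and (\ref{rec}),
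$$D(y^*,h)\ge H(y^*)-H(k')+D(k',h),$$
while the triangle inequality for $D$ gives
$$D(y',h)\le H(y')-H(k')+D(k',h).$$
Hence $H(y')-F(y')\ge H(y^*)-F(y^*)$. But $k'$ is a tree vertex, so
$$H(y')-L(y')<H(k')\le H(k)=H(y^*)-L(y^*).$$
This contradicts the choice of $y^*$.
\end{proof}

\begin{lemma}
Given $\cN|U$, the values of $D$ on $Y^r$, and the functions $f$ and $F$, the positions of $p$ and $q$ in $\cN|U$ and the numbers $\alpha_p$ and $\alpha_q$ can be found in $O(|X|)$ time.
\label{attach}
\end{lemma}

\begin{proof}
For $x\in Y$ and $y\in\{r,y^*\}$, let $L_y(x)$ be the distance from $x$ to the nearest vertex on its stem that is either the top or an ancestor of $y$. Let
$$\ell(x,y)=\tfrac12\bigl(f(x)+D(x,y)-F(y)\bigr)\quad\text{and}\quad\alpha(x,y)=f(x)-\ell(x,y).$$
Call $(x,y)$ {\em admissible} if $0<\ell(x,y)<L_y(x)$, and say that it then {\em marks} the position on the stem of $x$ at distance $\ell(x,y)$ from $x$. For $u\in\{p,q\}$, we prove the following.
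\begin{enumerate}[(a)]
\item If $x$ is a tree leaf of $u$ and $y$ is a witness for $u$, then $(x,y)$ is admissible and $\alpha(x,y)=\alpha_u$.
\item If $(x,y)$ is admissible and $f(x)=\alpha_u+d(u,x)$, then $\alpha(x,y)\ge\alpha_u$. If equality holds, then $(x,y)$ marks the position of $u$.
\end{enumerate}

In (a), Lemma~\ref{stems} gives $f(x)=\alpha_u+d(u,x)$ and $D(x,y)=d(u,x)+D(u,y)$. Since $F(y)=\alpha_u+D(u,y)$, we get $\ell(x,y)=d(u,x)$ and $\alpha(x,y)=\alpha_u$. The pair is admissible because $u$ is a tree vertex that is not an ancestor of $y$.

In (b), we have $\alpha(x,y)-\alpha_u=d(u,x)-\ell(x,y)$, which is positive if $d(u,x)\ge L_y(x)$. So assume that $d(u,x)<L_y(x)$. Then a shortest up-down path joining $u$ and $x$ has its peak $v$ on the stem of $x$, and $v$ is not an ancestor of $y$. Let $\lambda$ be the length of its part from $v$ to $u$. Applying (\ref{rec}) along this part gives $D(u,y)\ge\lambda+D(v,y)$. Thus
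\begin{align*}
f(x)&=\alpha_u+\lambda+d(v,x),\\
D(x,y)&=d(v,x)+D(v,y),\\
F(y)&\ge\alpha_u+\lambda+D(v,y).
\end{align*}
It follows that $\ell(x,y)\le d(v,x)$, and so $\alpha(x,y)\ge\alpha_u+\lambda$. If $\alpha(x,y)=\alpha_u$, then $\ell(x,y)=d(u,x)$ and $\lambda=0$. As $u$ is a tree vertex, the latter forces $v=u$. This proves (b).

Now choose an admissible pair minimising $\alpha(x,y)$. By (a) and Lemma~\ref{witness}, such a pair exists and its value is at most $\min\{\alpha_p,\alpha_q\}$. By (b), it marks the position of a parent of $h$, which we may call $p$, and its value is $\alpha_p$. Next consider only the admissible pairs with $f(x)<\alpha_p+d(p,x)$. All of them have $f(x)=\alpha_q+d(q,x)$ and, by Lemma~\ref{stems}(iii), they include the pair supplied by (a) for $q$. So, by (b), any one of them minimising $\alpha(x,y)$ marks the position of $q$ and has value $\alpha_q$.

For the running time, note that the vertex defining $L_y(x)$ is not suppressed in $\cN|U$, since it is $x$, or the top, or has both children in $U$. So all values $L(x)$ and $L_y(x)$ are found by listing the ancestors of $y$ and making a downward pass through $\cN|U$. After subdividing at $p$, all values $d(p,x)$ are found by one upward and one downward shortest-path pass. Here the two directed paths need not be kept disjoint, as weights are non-negative. Since there are only $2|Y|$ pairs, the total time is $O(|X|)$.
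\end{proof}

For vertices $v$ and $v'$ outside $U$, write $v\sim v'$ if there is a constant $c$ such that
$$d(v,y)-d(v',y)=D(v,y)-D(v',y)=c$$
for all $y\in Y^r$. This is an equivalence relation, and the function
$$G(v)=\sum_{y\in Y^r}\bigl(D(v,y)-d(v,y)\bigr)$$
is constant on each class. Note that $X-Y$ is non-empty, because a tree leaf of a vertex outside $U$ is outside $U$.

\begin{lemma}
Let $t$ minimise $G$ over $X-Y$, and let $W$ be the set of vertices $v\notin U$ with $v\sim t$.
\begin{enumerate}[{\rm (i)}]
\item The set $U\cup W$ is closed.
\item The set $W$ contains exactly one entry $h$, and every other vertex of $W$ has all its parents in $W$.
\item Suppressing the vertices of in-degree one and out-degree one in the subgraph induced by $W$ gives a graded standard network $\cN_W$ on $X\cap W$ with root $h$. Its shortest distances between leaves are those of $\cN$, and the depth of a leaf $x$ in $\cN_W$ is $H(x)-H(h)$.
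\end{enumerate}
\label{piece}
\end{lemma}

\begin{proof}
Let $(u,v)$ be an edge with $u\notin U$. Then $v\notin U$ and, by (\ref{rec}),
\begin{equation}
d(v,y)\le w(u,v)+d(u,y)\quad\text{and}\quad D(v,y)\ge w(u,v)+D(u,y)
\label{mono}
\end{equation}
for all $y\in Y^r$. So $G(v)\ge G(u)$, with equality precisely if equality holds throughout (\ref{mono}), in which case $u\sim v$. This happens whenever $(u,v)$ is a tree edge. Hence $W$ contains the non-reticulation children of its members and, as every vertex has a tree leaf, $t$ minimises $G$ over all vertices outside $U$. Consequently, if $v\in W$ has a parent $u\notin U$, then $G(u)=G(v)$, and so $u\in W$. This proves (i), and shows that equality holds in (\ref{mono}) for every edge with both ends in $W$.

A vertex of $W$ with no parent in $W$ is an entry, so $W$ contains an entry. The functions $f(y)=d(t,y)$ and $F(y)=D(t,y)$ are a valid input to Lemma~\ref{attach} for every entry in $W$. Hence all these entries have their parents at the same two positions, and so have the same parents. No vertex of $\cN$ has two reticulation children, so there is only one such entry $h$. Now suppose that $v\in W$ has parents $u\in W$ and $u'\in U$. A tree leaf $b$ of $u'$ lies in $Y$, and Lemma~\ref{stems}(iii) gives $d(v,b)<w(u,v)+d(u,b)$. This contradicts equality in (\ref{mono}), and (ii) follows.

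By (i) and (ii), $\cN_W$ is a standard network with root $h$. Equality in (\ref{mono}) for $y=r$ says that $H(v)=H(u)+w(u,v)$ for every edge within $W$. So $\cN_W$ is graded and has the stated depths. Finally, an up-down path joining two leaves of $W$ lies in $U\cup W$. Its peak is not in $U$, for otherwise both of its directed parts would pass through $h$. Hence it lies in $W$, which proves (iii).
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem~\ref{main}]
We show that the standard form $\cN$ can be constructed from the two matrices alone. Let $U_0$ be the set of vertices $v$ with $d(r,v)=D(r,v)$, that is, those for which all directed paths from $r$ to $v$ have equal length. This property passes to parents and along tree edges, so $U_0$ is closed, and $\cN|U_0$ is graded. Its leaves can be read from the matrices, and {\sc Leaf Deletion} constructs it.

Suppose that $\cN|U$ has been constructed for a closed set $U$ that does not contain every vertex. The matrices give a leaf $t$ and the set $X\cap W$ as in Lemma~\ref{piece}. Apply Lemma~\ref{attach} with $f(y)=d(t,y)$ and $F(y)=D(t,y)$. This gives the positions of the parents $p$ and $q$ of the entry $h\in W$, together with $\alpha_p$ and $\alpha_q$. As $\cN$ is standard, $\tau=\min\{\alpha_p,\alpha_q\}$. We therefore know
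$$w(p,h)=\alpha_p-\tau,\qquad w(q,h)=\alpha_q-\tau,\qquad H(h)=H(t)-\tau.$$
By Lemma~\ref{piece}(iii), {\sc Leaf Deletion} now constructs $\cN_W$. The only edges between $U$ and $W$ are $(p,h)$ and $(q,h)$, so we have constructed $\cN|(U\cup W)$, and $U\cup W$ is a larger closed set. Repeating this gives $\cN$. Hence any two networks as in the theorem with the same matrices have the same standard form, and are equivalent.
\end{proof}

\subsection{The Algorithm}

The proof just given shows that the following algorithm, {\sc Geodesic Normal}, is correct.
\begin{enumerate}[1.]
\item Set $Y=\{x\in X:d(r,x)=D(r,x)\}$, and apply {\sc Leaf Deletion} to $Y$ to obtain a graded network $\cN_0$ with root $r$.
\item While $Y\ne X$, do the following.
\begin{enumerate}[(a)]
\item Choose $t\in X-Y$ minimising $G$, and set $S=\{x\in X-Y:x\sim t\}$.
\item Apply Lemma~\ref{attach} to $\cN_0$, with $f(y)=d(t,y)$ and $F(y)=D(t,y)$. Subdivide $\cN_0$ at the positions found, creating $p$ and $q$, and set $\tau=\min\{\alpha_p,\alpha_q\}$.
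\item Apply {\sc Leaf Deletion} to $S$, with depths $H(x)-H(t)+\tau$, to obtain a graded network with root $h$.
\item Join this network to $\cN_0$ by edges $(p,h)$ and $(q,h)$ of weights $\alpha_p-\tau$ and $\alpha_q-\tau$, and replace $Y$ by $Y\cup S$.
\end{enumerate}
\item Replace the edge $(r,u)$ by edges $(\rho,r)$ and $(\rho,u)$ from a new root $\rho$, each of half its weight, and return the result.
\end{enumerate}

It remains to bound the running time. The calls to {\sc Leaf Deletion} are on disjoint subsets of $X$, so together they take $O(|X|^2)$ time. There are at most $|X|$ iterations of Step~2, and the rest of each iteration takes $O(|X|)$ time, provided the values of $G$ and the $\sim$-classes on $X-Y$ are kept up to date.

When an element $y$ joins $Y^r$, updating $G$ takes $O(|X|)$ time. The constant in the definition of $x\sim x'$ must be $H(x)-H(x')$, so we update the classes by splitting each of them according to the pair
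$$\bigl(d(x,y)-H(x),\ D(x,y)-H(x)\bigr).$$
To split a class, compare one member with all the others, separate it off together with those that agree with it, and repeat on the remainder. For each $y$, at most $|X|$ comparisons end in agreement. Over the whole algorithm, each pair of leaves takes part in at most one comparison that ends in disagreement. So the updates take $O(|X|^2)$ time in total, and the proof of Theorem~\ref{main} is complete.

\section{Proof of Theorem~\ref{sharp}}
\label{proofsharp}

We describe networks with outgroup $r$ by replacing the two edges at the root with one edge $(r,u)$, as in Section~\ref{prelim}.

\begin{proof}[Proof of parts {\rm (i)--(iv)} of Theorem~\ref{sharp}]
(i) Take the network on $\{r,a,a',b,s,t\}$ with edges
\begin{gather*}
(r,u),\ (u,u_1),\ (u,u_2),\ (u_2,b),\ (u_1,v),\\
(v,p),\ (p,a),\ (h_1,q),\ (q,s),\ (h_2,t)
\end{gather*}
of weight $1$, the edge $(v,a')$ of weight $2$, the edge $(p,h_2)$ of weight $3$, and edges $(u_1,h_1)$, $(u_2,h_1)$, $(q,h_2)$ of weight $0$. It is normal and satisfies (\ref{geo}) at $h_1$, while at $h_2$ both sides of (\ref{geo}) equal $3$. The up-down paths from $t$ to $a$ have lengths $5,5,7$, and those from $t$ to $a'$ have lengths $5,7,7$. Every up-down path from $r$, $b$, or $s$ to $a$ or $a'$ passes through $v$ and continues for a further length $2$. So interchanging the labels $a$ and $a'$ preserves every set of lengths. The two networks are not isomorphic, as the parent of $a$ has a reticulation child in only one of them.

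(ii) Start with an edge $(r,u)$ of weight $1$ and edges $(u,a)$ and $(u,b)$ of weight $5$. To add a leaf $x$ with parameters $(i,\beta;j,\gamma)$, subdivide the paths from $u$ to $a$ and from $u$ to $b$ at distances $i$ and $j$ from $u$, respectively. Join the two new vertices to a new reticulation by edges of weights $\beta$ and $\gamma$, respectively, and join the reticulation to $x$ by an edge of weight $1$. Here (\ref{geo}) reads $|\beta-\gamma|<i+j$.

Add $s$ with parameters $(4,0;2,3)$, and add $t$ with parameters either $(1,0;3,2)$ or $(3,2;1,0)$. Both networks are normal and geodesic, and distances not involving $t$ agree. In both,
$$d(t,a)=d(t,b)=d(t,s)=5,\qquad d(r,t)=3,\qquad D(r,t)=7.$$
However, the parent of $b$ is an ancestor of $t$ in the first network only.

(iii) Take the network on $\{r,a,b,s,t\}$ with edges
$$(r,u),\ (u,p),\ (u_1,a),\ (u_2,b),\ (h_1,q),\ (q,s),\ (h_2,t)$$
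of weight $1$, the edge $(p,u_1)$ of weight $2$, the edge $(u,u_2)$ of weight $3$, and edges $(u_1,h_1)$, $(u_2,h_1)$, $(p,h_2)$, $(q,h_2)$ of weight $0$. It is tree-child, and its weighting is a geodesic reticulation-pair weighting. The up-down paths from $t$ to $a$ have lengths $3,4,9$, and those from $t$ to $b$ have lengths $3,6,9$. Each of $a$ and $b$ is joined to $s$ by paths of lengths $3$ and $9$, and to $r$ by one path of length $5$. So interchanging $a$ and $b$ preserves both matrices. It changes the number of edges on the path from $r$ to $a$, so the two networks are not isomorphic.

(iv) Take the network on $\{a,a',b,b'\}$ with root $\rho$, edges $(\rho,p)$, $(\rho,q)$, $(p,a)$, $(q,a')$, $(h,v)$ of weight $1$, edges $(v,b)$, $(v,b')$ of weight $2$, and edges $(p,h)$, $(q,h)$ of weight $0$. The pairs $\{a,a'\}$ and $\{b,b'\}$ have set of lengths $\{4\}$, and the other four pairs have set of lengths $\{4,6\}$. Interchanging $a$ with $b$ and $a'$ with $b'$ preserves these sets, but changes which two leaves share a parent.
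\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{sharp}]
Let $m\ge8$ and $K=2m+1$. Start with a planted tree with leaves $a_1,\ldots,a_m$, all of depth $K$, whose tree vertices have depth less than $2$. Choose it so that the child $u$ of $r$ has depth $1$ and is the parent of $a_1$. To {\em hybridise} two leaves at depth $i$, subdivide the edges into them at depth $i$, join the new vertices to a new reticulation by edges of weight $0$, and give the reticulation a new leaf child of depth $K$.

Let $\pi$ be a permutation of $\{1,\ldots,m\}$, and put $b_1=a_1$. For $j=2,\ldots,m$, hybridise $a_j$ and $b_{j-1}$ at depth $j$, and call the new leaf $b_j$. Then, for $i=1,\ldots,m$, hybridise $a_{\pi(i)}$ and $b_m$ at depth $m+i$, and call the new leaf $t_i$. Each step preserves normality. The resulting network has $3m-1$ leaves, is graded, has a reticulation-pair weighting, and becomes equidistant when $r$ is deleted. So it gives an instance of each of the three problems, and distinct permutations give non-isomorphic networks.

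Distances from $r$, and distances between leaves other than the $t_i$, do not depend on $\pi$. Next, $D(t_i,x)=2(K-1)$ for every leaf $x\ne t_i$, because there is an up-down path with peak $u$. To find it, send one of the two leaves to $u$ along the stem of some $a_j$: use $x$ if $x=a_j$, and otherwise use $t_i$, with $j=\pi(i)$. Send the other up through the stems of $b_m,\ldots,b_2$, starting at the appropriate one, and then along the stem of whichever of $a_1$ and $a_2$ is on the opposite side of $u$ from $a_j$.

Finally, $d(t_i,x)=2(K-\eta)$, where $\eta$ is the greatest depth of a common ancestor of $t_i$ and $x$. By construction,
$$\eta=\begin{cases}
m+i&\text{if $x=a_{\pi(i)}$ or $x=b_m$,}\\
\max\{j,2\}&\text{if $x=a_j$ and $j\ne\pi(i)$,}\\
j+1&\text{if $x=b_j$ and $2\le j<m$,}\\
m+\min\{i,j\}&\text{if $x=t_j$ and $j\ne i$.}
\end{cases}$$
Thus the only entries that depend on $\pi$ are the values $d(t_i,a_j)$, and each of them reveals exactly whether $\pi(i)=j$.

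Suppose that a correct deterministic algorithm always reads at most $k$ of these entries, where $k\ge m$. Ignoring repeated reads, each $\pi$ gives a sequence of at most $k$ answers, at most $m$ of which are ``yes''. These $m!$ sequences are distinct and none is a prefix of another, so they remain distinct when padded to length $k$ with ``no''. Hence
$$\Bigl(\frac me\Bigr)^m\le m!\le\sum_{i=0}^m\binom ki\le\Bigl(\frac{ek}m\Bigr)^m,$$
and so $k\ge m^2/e^2$. Since $m^2/e^2>m$ and $|X|=3m-1$, the algorithm reads $\Omega(|X|^2)$ entries in the worst case.
\end{proof}

\end{document}
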